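\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\FF}{\mathcal F}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\cv}{\mathrm c}
\newcommand{\mcv}{\mathrm{mc}}

\begin{document}

\title[Super KZ equations and rigid local systems]
{Super Knizhnik-Zamolodchikov equations and rigid local systems}
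\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible Fuchsian systems with rational exponents that occur, at infinitely many levels, in the super KZ equations for $\gl(m|n)$ in a variable carrying the natural module. They are exactly the rigid systems of Katz. At every level that clears the denominators of its exponents, a rigid system is isomorphic to the super KZ equation on a space of singular vectors modulo the radical of the Shapovalov form. A non-rigid irreducible system of rank $\ell$ occurs at fewer than $3\ell^2$ levels, whatever $m$, $n$ and the highest weights may be. We also prove that every irreducible rigid local system on the punctured line with quasi-unipotent local monodromy is a composition factor of the KZ monodromy for finite-dimensional $\gl(N)$-modules. Such a realization was known for unitary rigid local systems by a theorem of Belkale.
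\end{abstract}

\maketitle

\section{Introduction}

Knizhnik and Zamolodchikov \cite{KZ} showed that the correlation functions of the Wess-Zumino-Novikov-Witten model satisfy linear differential equations built from the Casimir tensor $\Omega$ of a Lie algebra. These equations make sense for any Lie superalgebra with an even non-degenerate invariant form. We take $\G=\gl(m|n)$. Let $V$ be the natural module, let $M_1,\ldots,M_s$ be highest weight modules, and let $\kappa$ be a nonzero complex number, which we call the level. The super KZ equations for a function $\psi$ with values in $V\otimes M_1\otimes\cdots\otimes M_s$ are
\begin{equation}\label{KZ}
\kappa\frac{\partial\psi}{\partial z_i}=\sum_{j\neq i}\frac{\Omega^{(ij)}}{z_i-z_j}\psi,\qquad i=0,1,\ldots,s,
\end{equation}
where the index $0$ refers to $V$. If $z_1,\ldots,z_s$ are frozen at distinct points $p_1,\ldots,p_s$, the equation for $z=z_0$ is, on each weight space, a Fuchsian system
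\begin{equation}\label{KZ0}
\frac{d\psi}{dz}=\frac1\kappa\sum_{i=1}^s\frac{A_i}{z-p_i}\psi,\qquad A_i:=\Omega^{(0i)}.
\end{equation}

For Lie algebras, Schechtman and Varchenko \cite{SV} constructed solutions of the KZ equations as hypergeometric integrals. Cao and Lam \cite{CL} used super duality to match the singular solutions of super KZ equations, for modules in certain parabolic categories, with those for Lie algebras of large rank. These results start from a given KZ equation. They leave open the question of which differential equations, and hence which functions, are obtained as the superalgebra and the modules vary.

The natural candidates are the \emph{rigid} systems, those without accessory parameters. They include the equations of Gauss, Thomae and Jordan-Pochhammer. Katz \cite{K} proved that all of them are built from rank one by twisting and middle convolution. Belkale \cite[Theorem 7.2.2]{B} proved that every \emph{unitary} irreducible rigid local system with finite local monodromies arises from the KZ equations on conformal blocks for a special linear group. Unitarity is unavoidable in that setting, since conformal blocks of integrable modules have unitary monodromy. It excludes, for example, every system with a logarithmic singularity. Certain rigid systems have also been related to conformal blocks of $W$-algebras \cite{BHS}.

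In this article we show that all rigid systems with rational exponents are super KZ equations, and that this property characterizes them. Consider a Fuchsian system
\begin{equation}\label{Fuchs}
\frac{d\psi}{dz}=\sum_{i=1}^s\frac{R_i}{z-p_i}\psi .
\end{equation}
Its \emph{exponents} are the eigenvalues of $R_1,\ldots,R_s$ and of $R_\infty:=-\sum_iR_i$. It is \emph{irreducible} if the $R_i$ have no common invariant subspace other than the trivial ones. We say that it \emph{occurs at level $\kappa$} if, for some $m,n$ and some highest weight $\gl(m|n)$-modules $M_i$, the tuple $(\kappa R_i)$ is a subquotient of the tuple $(A_i)$ on a weight space of $V\otimes M_1\otimes\cdots\otimes M_s$. All of these data, including the Borel subalgebra, may depend on $\kappa$.

\begin{thm}\label{main}
For an irreducible Fuchsian system \eqref{Fuchs} of rank $\ell$ with rational exponents, the following are equivalent.
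\begin{itemize}
\item[(i)] The system is rigid.
\item[(ii)] For every $\kappa\ne0$ such that $\kappa$ times each exponent is an integer, there are $m,n$, parabolic Verma $\gl(m|n)$-modules $M_1,\ldots,M_s$ and a weight $\mu$ with the following property. The system \eqref{Fuchs} is isomorphic, by a constant matrix, to the equation \eqref{KZ0} on the space of singular vectors of weight $\mu$ modulo the radical of the Shapovalov form on that space.
\item[(iii)] The system occurs at infinitely many levels.
\item[(iv)] The system occurs at $3\ell^2$ distinct levels.
\end{itemize}
The implication {\rm (iv)}$\Rightarrow${\rm (i)} holds for arbitrary complex exponents.
\end{thm}

A single level does not suffice in (iv), since the equation \eqref{KZ0} is usually not rigid (see Remark~\ref{example}). The modules in (ii) are in general infinite-dimensional. If one asks only for the monodromy, finite-dimensional modules are enough.

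\begin{thm}\label{finite}
Let $\kappa\in\N$. Let $\mc L$ be an irreducible rigid local system on $\C\setminus\{p_1,\ldots,p_s\}$ such that all eigenvalues of its local monodromies are $\kappa$-th roots of unity. Then $\mc L$ is a composition factor of the local system of singular solutions of \eqref{KZ0} of some weight, for some $N$ and some finite-dimensional irreducible $\gl(N)$-modules $M_1,\ldots,M_s$.
\end{thm}

Neither unitarity nor semisimplicity of the local monodromies is assumed. For instance, the rigid local system of \cite{DR3} whose monodromy group is Zariski dense in $G_2$ appears already at $\kappa=2$.

Both existence statements come from Theorem~\ref{conv}. It says that passing from $\gl(V)$ to $\gl(U\oplus V)$ by parabolic induction performs the middle convolution with parameter $-\sdim U$. An even block $U$ gives a negative parameter and an odd block gives a positive one. Thus a run of Katz's algorithm corresponds to a parabolic subalgebra of a Lie superalgebra. The calculation is elementary, and is a block form of the first step in the construction of \cite{SV}. Related links between convolution, duality and KZ-type systems are found in \cite{H,Y,MD}.

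The converse needs a different argument, because neither the rank of $\G$ nor the dimension of the weight space is bounded. We construct operators on the free algebra in $s$ generators, independent of $m$ and $n$, which preserve the annihilator of every irreducible constituent of every equation \eqref{KZ0}. Their leading terms are the Hamiltonian vector fields of the trace functions, and these can all vanish only at a rigid system. The operators are suggested by the Hopf algebras of Turaev \cite{T} and Schedler \cite{S}, although we use none of their results. A connection between rigidity and quantization is already present in the work of Etingof and Montarani \cite{EM} and Montarani \cite{M} on deformations of wreath products.

We mention two limits of these results. The converse in Theorem~\ref{main} concerns the differential systems, and we do not prove its analogue for monodromy representations. Also, Theorem~\ref{finite} produces a composition factor, so it does not reprove Belkale's identification with conformal blocks in the unitary case.

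The paper is organized as follows. Section~\ref{Prel} fixes our conventions and states the results on middle convolution that we use. Section~\ref{Exist} proves (i)$\Rightarrow$(ii) of Theorem~\ref{main}, and Theorem~\ref{finite}. Section~\ref{Converse} proves (iv)$\Rightarrow$(i). The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are immediate.

\vskip 0.3cm
\noindent{\bf Notations.} The ground field is $\C$, and $\N$ is the set of positive integers. A superspace is \emph{pure} if it is purely even or purely odd. We write $\sdim$ and $\str$ for the superdimension and the supertrace. We fix $s\ge1$ and put $\FF:=\C\langle x_1,\ldots,x_s\rangle$, graded by the length of words.

\section{Preliminaries}\label{Prel}

\subsection{The Lie superalgebra $\gl(V)$}
Let $V$ be a finite-dimensional superspace with an ordered homogeneous basis $\{e_a\}$. The parities $|a|$ of the $e_a$ may come in any order. The Lie superalgebra $\G=\gl(V)$ has the basis of matrix units $E_{ab}$. Highest weights and singular vectors refer to the Borel subalgebra of upper triangular matrices.

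By a \emph{parabolic Verma module} we mean a module induced from a one-dimensional module of a block upper triangular subalgebra with pure diagonal blocks. For $c\in\C$, let $\C_c$ be the one-dimensional module on which $x\in\G$ acts by $c\str x$. Tensoring with $\C_c$ preserves the class of parabolic Verma modules.

The rule $\omega(E_{ab})=E_{ba}$ extends to an anti-automorphism of the associative algebra $U(\G)$, with no signs. A highest weight module with highest weight vector $v$ has a unique symmetric bilinear form such that $\langle v,v\rangle=1$ and $\langle xu,u'\rangle=\langle u,\omega(x)u'\rangle$. This is the \emph{Shapovalov form}. Its radical is the maximal proper submodule. The basis $\{e_a\}$ of $V$ is orthonormal.

On a tensor product we use the product of the forms. Vectors of different parities are orthogonal in each factor, so the adjoint of $x^{(i)}$, the action of $x$ on the $i$-th factor, is $\omega(x)^{(i)}$. The radical of the product form is the kernel of the map onto the tensor product of the irreducible quotients.

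\subsection{The Casimir tensor}
We put
\[
\Omega:=\sum_{a,b}(-1)^{|b|}E_{ab}\otimes E_{ba}.
\]
It acts on $V\otimes V$ as the super flip and on $V\otimes\C_c$ as the scalar $c$. Let $M_1,\ldots,M_s$ be highest weight modules and $M:=M_1\otimes\cdots\otimes M_s$. The operators $A_i=\Omega^{(0i)}$ on $V\otimes M$ commute with $\G$. They are self-adjoint, since the adjoint of $A_i$ is
\[
\sum_{a,b}(-1)^{|b|}E_{ab}^{(i)}E_{ba}^{(0)}=\sum_{a,b}(-1)^{|a|}E_{ba}^{(0)}E_{ab}^{(i)}=A_i .
\]

Let $S_\mu$ be the space of singular vectors of weight $\mu$ in $V\otimes M$. Let $H_\mu$ be its quotient by the radical of the restriction of the form to $S_\mu$. The $A_i$ act on both spaces. Replacing each $M_i$ by $M_i\otimes\C_{c_i}$, and $\mu$ by $\mu+(\sum_ic_i)\str$, leaves these spaces and their forms unchanged and has the effect
\begin{equation}\label{twist}
(A_1,\ldots,A_s)\longmapsto(A_1+c_1,\ldots,A_s+c_s).
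\end{equation}
We call the operation \eqref{twist} an \emph{addition}.

\subsection{Rigid systems and middle convolution}
A \emph{tuple} $R=(R_1,\ldots,R_s)$ of operators on a finite-dimensional space $X$ is the same as an $\FF$-module structure on $X$. We write $f(R)$ for the action of $f\in\FF$. Let $\mc O(R_i)$ be the conjugacy class of $R_i$. An irreducible tuple of rank $\ell=\dim X$ is \emph{rigid} if
\begin{equation}\label{rigid}
\sum_{i=1}^s\dim\mc O(R_i)+\dim\mc O(R_\infty)=2\ell^2-2.
\end{equation}
An irreducible local system is \emph{rigid} if it is determined up to isomorphism by the conjugacy classes of its local monodromies, including the one at infinity.

For $\nu\in\C$, the \emph{convolution} $\cv_\nu(R)$ is the tuple $(B_1,\ldots,B_s)$ on $X^{\oplus s}$ in which $B_i(y_1,\ldots,y_s)$ has $i$-th component
\[
\sum_{j=1}^sR_jy_j+\nu y_i
\]
and all other components zero. Suppose $\nu\neq0$. The subspaces
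\begin{equation}\label{KL}
K:=\bigoplus_j\ker R_j,\qquad L:=\ker\sum_iB_i=\Big\{(y,\ldots,y)\ \Big|\ \Big(\sum_jR_j+\nu\Big)y=0\Big\}
\end{equation}
are invariant. The \emph{middle convolution} $\mcv_\nu(R)$ is the tuple on $X^{\oplus s}/(K+L)$.

There are multiplicative versions \cite{DR1,DR2}. For a tuple $G$ of invertible operators on $X$ and $\chi\in\C^\times$, the convolution $C_\chi(G)$ is a tuple on $X^{\oplus s}$ whose blocks are polynomials in $\chi$ and the $G_j$. In particular $C_\chi$ is an exact functor. The middle convolution $MC_\chi(G)$ is a quotient of $C_\chi(G)$. The two coincide when all $G_j-1$ and $\chi G_1\cdots G_s-1$ are invertible. We identify a local system on $\C\setminus\{p_1,\ldots,p_s\}$ with its tuple of monodromy operators, with loops chosen as in \cite{DR2}. We write $\Mon(R)$ for the monodromy tuple of \eqref{Fuchs}.

The next proposition is Katz's algorithm \cite[Chapter 5]{K}, in the forms given by Dettweiler and Reiter \cite{DR1,DR2}; see also \cite{O}.

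\begin{prop}\label{Katz}
\begin{itemize}
\item[(i)] An irreducible rigid tuple with integer exponents is obtained from the zero tuple of rank one by finitely many additions of integers and operations $\mcv_\nu$ with $\nu\in\Z\setminus\{0\}$.
\item[(ii)] Let $\Gamma$ be a subgroup of $\C^\times$. An irreducible rigid local system with all local eigenvalues in $\Gamma$ is obtained from the trivial one by finitely many twists by rank one local systems with monodromy in $\Gamma$ and operations $MC_\chi$ with $\chi\in\Gamma\setminus\{1\}$. All intermediate local systems are irreducible.
\end{itemize}
\end{prop}

The parameters stay in $\Z$ (resp., $\Gamma$) for the following reason. Each step that lowers the rank uses eigenvalues of the current tuple, and the new eigenvalues lie in the group generated by the old ones.

We also use \cite[Theorem 1.2]{DR2}. Suppose that $\nu\notin\Z$, that $\chi=e^{2\pi\sqrt{-1}\nu}$, and that $G=\Mon(R)$ is irreducible with at least two $G_j\ne1$. Suppose also that $R_j$ and $G_j-1$ have the same rank for each $j$, and that $\sum_jR_j+\nu$ and $\chi G_1\cdots G_s-1$ have the same rank. Then $\Mon(\mcv_{\nu-1}(R))\cong MC_\chi(G)$. We need the following consequence, in which the hypotheses have disappeared.

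\begin{lem}\label{factors}
Let $s\ge2$. For any tuple $R$ and any $\nu\in\C$, the local systems $\Mon(\cv_\nu(R))$ and $C_\chi(\Mon(R))$, where $\chi=e^{2\pi\sqrt{-1}\nu}$, have the same composition factors.
\end{lem}

\begin{proof}
Fix the rank. Consider the pairs $(R,\nu)$ such that $\Mon(R)$ is irreducible, $\nu\notin\Z$, and none of $R_1,\ldots,R_s,\sum_jR_j+\nu$ has an integer eigenvalue. They form an open set. It is not empty, since small nonzero multiples of an irreducible tuple have irreducible monodromy. On this set both middle convolutions equal the full convolutions. The theorem just quoted, applied with $\nu+1$, then shows that the two local systems are isomorphic. The trace of a given loop in either local system is an entire function of $(R,\nu)$. Hence the two characters agree for all $(R,\nu)$.
\end{proof}

\section{Middle convolution of super KZ equations}\label{Exist}

\subsection{Adding a block}
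Let $U\neq0$ be a pure superspace and put $d:=\sdim U\in\Z\setminus\{0\}$. Let $V':=U\oplus V$, with the basis $\{e_u\}$ of $U$ placed before that of $V$, and let $\G':=\gl(V')$. The letters $u,v$ index basis vectors of $U$, and $a,b$ those of $V$. Note that $\gl(U)$ is purely even.

Let $\mf p$ be the parabolic subalgebra spanned by $\gl(U)$, $\G$ and the $E_{ua}$. Make $M_i$ a $\mf p$-module by letting $\gl(U)$ and the $E_{ua}$ act by zero, and set
\[
M_i':=\Ind_{\mf p}^{\G'}M_i,\qquad M':=M_1'\otimes\cdots\otimes M_s'.
\]
Each $M_i'$ is a highest weight module, and it is a parabolic Verma module if $M_i$ is. We regard $V\otimes M$ as a subspace of $V'\otimes M'$. The forms agree on this subspace. The Casimir tensor of $\G'$ is $\Omega+\Omega_U+F+\overline F$, where $\Omega_U$ is that of $\gl(U)$ and
\[
F:=\sum_{u,a}(-1)^{|a|}E_{ua}\otimes E_{au},\qquad \overline F:=\sum_{u,a}(-1)^{|u|}E_{au}\otimes E_{ua}.
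\]
We write $A_i'$, $F_i$ and $\overline F_i$ for the actions of the Casimir tensor of $\G'$, of $F$ and of $\overline F$ on the factors $0$ and $i$.

\begin{lem}\label{block}
\begin{itemize}
\item[(i)] The maps $F_i:V\otimes M\to V'\otimes M'$ are injective $\G$-homomorphisms, and there is an orthogonal decomposition
\[
(V'\otimes M')^{\gl(U)}=(V\otimes M)\oplus\bigoplus_{i=1}^sF_i(V\otimes M).
\]
\item[(ii)] For $y,y'\in V\otimes M$ and $j\neq i$,
\[
A_i'y=A_iy+F_iy,\qquad A_i'F_iy=-d(A_iy+F_iy),\qquad A_i'F_jy=0,
\]
and $\langle F_iy,F_iy'\rangle=-d\langle y,A_iy'\rangle$.
\item[(iii)] A vector $y+\sum_jF_jy_j$, with $y,y_j\in V\otimes M$, is killed by all $E_{ua}$ if and only if $y=\sum_jA_jy_j$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By the PBW theorem, $M_i'\cong S(V\otimes U^*)\otimes M_i$ as a module over $\gl(U)\oplus\G$, where $S$ is the supersymmetric algebra. The identity of $\gl(U)$ acts by $-k$ on the $k$-th symmetric power. Its kernel in $V'\otimes M'$ is therefore the sum of $V\otimes M$ and of $s$ copies of $U\otimes(V\otimes U^*)\otimes M$, one for each $i$. The invariants in $U\otimes U^*$ form a line. The tensor $F$ is $\gl(U)\oplus\G$-invariant, and $F_i$ maps $V\otimes M$ isomorphically onto the $\gl(U)$-invariants in the $i$-th copy. The summands are orthogonal because they are distinguished by the eigenvalues of the self-adjoint operators $\sum_uE_{uu}^{(j)}$.

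(ii) The first formula holds because $E_{au}$ and $E_{uv}$ kill $V$. The vector $F_jy$ has its zeroth factor in $U$, so only $\Omega_U$ and $\overline F$ contribute to $A_i'F_jy$. For $j\ne i$ both contributions vanish, as $\gl(U)$ and the $E_{ua}$ kill $M_i$.

Let $j=i$. For $w\in M_i$ and an index $u'$ of $U$ we have
\[
E_{u'u}E_{av}w=-\delta_{u'v}E_{au}w,\qquad E_{ua}E_{bu}w=-(-1)^{(|u|+|a|)(|u|+|b|)}E_{ba}w .
\]
Since $\sum_{u'}(-1)^{|u'|}=d$, the first identity gives $\Omega_U^{(0i)}F_iy=-dF_iy$. The sign in the second identity cancels the sign from multiplying in the tensor product, so
\begin{equation}\label{FF}
\overline F_iF_iy=-\sum_u(-1)^{|u|}\sum_{a,b}(-1)^{|b|}(E_{ab}\otimes E_{ba})^{(0i)}y=-dA_iy .
\end{equation}
This proves the second formula. Finally, orthogonality and self-adjointness give
\[
\langle F_iy,F_iy'\rangle=\langle A_i'y,F_iy'\rangle=\langle y,A_i'F_iy'\rangle=-d\langle y,A_iy'\rangle .
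\]

(iii) Let $x=y+\sum_jF_jy_j$. For fixed $a$, the map $e_u\mapsto E_{ua}x$ from $U$ to $U\otimes M$ commutes with $\gl(U)$, because $x$ is invariant. By Schur's lemma, $E_{ua}x=e_u\otimes w_a$ with $w_a\in M$ independent of $u$. Hence
\[
\sum_{u,a}(-1)^{|u|}E^{(0)}_{au}E_{ua}x=d\sum_ae_a\otimes w_a .
\]
Expand the diagonal action of $E_{ua}$ on the left side. The zeroth factor contributes $dy$. The $j$-th factor contributes $\overline F_jF_jy_j=-dA_jy_j$, by \eqref{FF}. Thus $\sum_ae_a\otimes w_a=y-\sum_jA_jy_j$, and the claim follows.
\end{proof}

For a weight $\mu$ of $\G$, let $\mu'$ be its extension by zero to the Cartan subalgebra of $\gl(U)$. Let $S'_{\mu'}$ and $H'_{\mu'}$ be the spaces attached to $V'\otimes M'$.

\begin{thm}\label{conv}
There are isomorphisms of tuples
\[
(S'_{\mu'},A')\cong\cv_{-d}(S_\mu,A),\qquad (H'_{\mu'},A')\cong\mcv_{-d}(H_\mu,A).
\]
\end{thm}

\begin{proof}
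As a $\gl(U)$-module, $V'\otimes M'$ is a sum of finite-dimensional irreducible modules. A singular vector of weight $\mu'$ is therefore $\gl(U)$-invariant. By Lemma~\ref{block}(i) and (iii), the map
\[
(y_1,\ldots,y_s)\longmapsto x=y+\sum_jF_jy_j,\qquad y:=\sum_jA_jy_j,
\]
is an isomorphism from $S_\mu^{\oplus s}$ onto $S'_{\mu'}$. By Lemma~\ref{block}(ii), $A_i'x=(A_i+F_i)(y-dy_i)$. In the coordinates $(y_j)$ this is the operator $B_i$ of $\cv_{-d}$, which proves the first assertion.

Let $x'$ correspond to $(y_j')$, and put $y'=\sum_jA_jy_j'$ and $B=\sum_iB_i$. Lemma~\ref{block} gives
\begin{equation}\label{form}
\langle x,x'\rangle=\langle y,y'\rangle-d\sum_j\langle y_j,A_jy_j'\rangle=\sum_j\big\langle y_j,A_j(Bx')_j\big\rangle .
\end{equation}
The radical of $S_\mu$ is stable under the $A_j$, so this form descends to $H_\mu^{\oplus s}$. On that space, \eqref{form} shows that its radical is $\{x'\mid Bx'\in K\}$, with $K$ as in \eqref{KL}. The operator $B$ acts on $K$ as the nonzero scalar $-d$. Thus $Bx'\in K$ implies $x'+d^{-1}Bx'\in\ker B=L$. The radical is therefore $K+L$, which proves the second assertion.
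\end{proof}

\begin{rem}
On solutions, Theorem~\ref{conv} is an Euler transform. Let $\psi$ be a singular solution of \eqref{KZ0} for $\G$, and let $C$ be a twisted cycle. Integration by parts shows that the functions
\[
y_j(z)=\int_C\psi(t)\,(z-t)^{-d/\kappa}\,\frac{dt}{t-p_j}
\]
are the coordinates of a singular solution of \eqref{KZ0} for $\G'$. One integration is enough, however large the block $U$ is.
\end{rem}

\subsection{Rigid Fuchsian systems}

\begin{proof}[Proof of Theorem~\ref{main}, {\rm (i)}$\Rightarrow${\rm (ii)}]
Consider the class of tuples isomorphic to some $(H_\mu,A)$ in which the $M_i$ are parabolic Verma modules. It contains the zero tuple of rank one, as one sees from $V=\C^{1|0}$ and $M_i=\C_0$. It is closed under additions, by \eqref{twist}. It is closed under $\mcv_\nu$ for every nonzero integer $\nu$, by Theorem~\ref{conv}: take $U=\C^{-\nu|0}$ if $\nu<0$, and $U=\C^{0|\nu}$ if $\nu>0$. The tuple $\kappa R$ is irreducible and rigid, and has integer exponents. By Proposition~\ref{Katz}(i) it belongs to the class.
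\end{proof}

\begin{rem}
The map from $V\otimes M$ to the tensor product of the irreducible quotients has the radical of the form as its kernel. Hence $H_\mu$ is also a subquotient of the space of singular vectors for the irreducible modules. All the operators $\Omega^{(ij)}$ are self-adjoint and commute with $\G$, so the whole system \eqref{KZ} descends to $H_\mu$.
\end{rem}

\subsection{Finite-dimensional modules}

\begin{proof}[Proof of Theorem~\ref{finite}]
Put $\zeta=e^{2\pi\sqrt{-1}/\kappa}$. Call an irreducible local system \emph{good} if it is a composition factor of $\Mon(\kappa^{-1}A|_{S_\mu})$ for data such that
\begin{itemize}
\item[(a)] $V$ is purely even, and each $M_i$ is a parabolic Verma module whose highest weight $\la^i$ is a weakly decreasing sequence of integers;
\item[(b)] the form on $S_\mu$ is non-degenerate.
\end{itemize}
By (a), the irreducible quotients of the $M_i$ are finite-dimensional. By (b), $S_\mu$ embeds in the space of singular vectors for these quotients. It is therefore enough to show that $\mc L$ is good.

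The trivial local system is good. By \eqref{twist} with $c_i\in\Z$, goodness is preserved by twists with monodromy in the group generated by $\zeta$. This settles the case of rank one, and so we may assume $s\geq2$. By Proposition~\ref{Katz}(ii), it remains to show the following. If $\mc L_0$ is good and $\chi=\zeta^{-d}$ with $0<d<\kappa$, then every composition factor of $C_\chi(\mc L_0)$ is good.

Take data for $\mc L_0$, and tensor each $M_i$ with $\C_{-\kappa k}$, where $k\in\N$. This does not change the monodromy. For large $k$ all entries of the $\la^i$ are negative, and the operators $A_i$ and $\sum_iA_i-d$ are invertible on $S_\mu$.

Now apply Theorem~\ref{conv} with $U=\C^{d|0}$. The new highest weights $(0,\ldots,0,\la^i)$ satisfy (a). We have $H_\mu=S_\mu$ and $K=L=0$, so $H'_{\mu'}=S'_{\mu'}$ and (b) holds. Moreover
\[
\kappa^{-1}A'|_{S'_{\mu'}}\cong\cv_{-d/\kappa}\big(\kappa^{-1}A|_{S_\mu}\big).
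\]
By Lemma~\ref{factors} and the exactness of $C_\chi$, the monodromy of this tuple contains every composition factor of $C_\chi(\mc L_0)$.
\end{proof}

\section{Systems that occur at many levels}\label{Converse}

\subsection{Trace operators}
Put $\mc U:=U(\G)^{\otimes s}$. In this subsection we regard $A_1,\ldots,A_s$ as even elements of $\End(V)\otimes\mc U$.

A \emph{cyclic word} is a nonempty word in $x_1,\ldots,x_s$ up to rotation. Fix a representative of each cyclic word, and a total order on them. For a cyclic word $w$, let $\tau_w:=\str w(A)\in\mc U$, the supertrace being taken over $V$. For a finite multiset $\gamma=\{w_1\le\cdots\le w_k\}$ of cyclic words put
\[
\tau_\gamma:=\tau_{w_1}\cdots\tau_{w_k},\qquad |\gamma|:=|w_1|+\cdots+|w_k|,
\]
where $|w|$ is the length of $w$. In particular $\tau_\emptyset=1$. The elements $\tau_\gamma$ are even and $\G$-invariant. Let $\Lambda_r$ be the finite set of multisets $\gamma$ with $|\gamma|\le r$. We identify $w$ with $\{w\}$.

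Let $\partial_iw$ be the sum of the words $w''w'$ over all factorizations $w=w'x_iw''$. Let $\xi_w$ be the derivation of $\FF$ given by
\[
\xi_w(x_i):=[x_i,\partial_iw].
\]
It is homogeneous of degree $|w|-1$. Below, $t$ is a central variable of degree zero.

\begin{lem}\label{straight}
For each $r$ there is an algebra homomorphism $\Phi=(\Phi_{\gamma\delta}):\FF\to\Mat_{\Lambda_r}(\FF[t])$, independent of $V$, with the following properties.
\begin{itemize}
\item[(i)] For every $V$, after the substitution $t=\sdim V$,
\[
\tau_\gamma\,f(A)=\sum_{\delta\in\Lambda_r}\Phi_{\gamma\delta}(f)(A)\,\tau_\delta\qquad(f\in\FF,\ \gamma\in\Lambda_r).
\]
\item[(ii)] $\Phi_{\gamma\gamma}(f)=f$, and $\Phi_{\gamma\delta}=0$ if $\delta\neq\gamma$ and $|\delta|\ge|\gamma|$.
\item[(iii)] If $f$ is homogeneous of degree $k$ and $w\in\Lambda_r$ is a cyclic word, then $\Phi_{w\emptyset}(f)-\xi_w(f)$ has degree less than $k+|w|-1$.
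\end{itemize}
\end{lem}

\begin{proof}
Take copies of $V$ numbered $0,1,\ldots,p$. Let $A_i^{[k]}$ denote $A_i$ placed in the $k$-th copy, and let $P_{kl}$ be the super flip of two copies. The commutation relations of $\G$ read
\begin{equation}\label{comm}
\big[A_i^{[k]},A_j^{[l]}\big]=\delta_{ij}\,P_{kl}\big(A_i^{[k]}-A_i^{[l]}\big)\qquad(k\ne l).
\end{equation}
A \emph{diagram of length $p$} is an expression
\[
\str_{1,\ldots,p}\big(\sigma\,A_{i_1}^{[1]}\cdots A_{i_p}^{[p]}\big)\in\End(V)\otimes\mc U,
\]
where $\sigma$ permutes the $p+1$ copies and the supertrace is over the copies $1,\ldots,p$. It is a sum of products of entries of $A_{i_1},\ldots,A_{i_p}$, in this order, with the indices contracted according to $\sigma$. Following the contracted indices along the cycle of $\sigma$ through $0$, we read a word $g$. The other cycles give a multiset $\delta$ of cyclic words. We call $(g,\delta)$ the \emph{type} of the diagram, so that $|g|+|\delta|=p$. The element $g(A)\tau_\delta$ is a diagram of type $(g,\delta)$. Any two diagrams of the same type differ only in the order of the factors $A_i^{[k]}$ and in the numbering of the traced copies.

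Interchange two adjacent factors, using \eqref{comm}. In each of the two correction terms, $P_{kl}$ commutes with the other factors and is absorbed in $\sigma$. One traced copy then carries no factor. The supertrace over that copy deletes it from its cycle, and gives a factor $t=\sdim V$ if it was a fixed point. Thus the correction is a combination of diagrams of length $p-1$ with coefficients in $\Z[t]$, and the rule producing it does not depend on $V$. By induction on $p$, a diagram of type $(g,\delta)$ equals $g(A)\tau_\delta$ plus a universal $\Z[t]$-combination of elements $g'(A)\tau_{\delta'}$ with $|g'|+|\delta'|<p$.

Now move $A_i$ to the left through the $|\gamma|$ factors of $\tau_\gamma$. Each correction term has length $|\gamma|$. In it, the flip has merged one of the closed cycles with the cycle through $0$, so its word $g$ is nonempty. We obtain a universal identity
\begin{equation}\label{gen}
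\tau_\gamma A_i=A_i\tau_\gamma+\sum_{|\delta|<|\gamma|}\varphi^i_{\gamma\delta}(A)\,\tau_\delta,
\qquad \varphi^i_{\gamma\delta}\in\FF[t],\quad \deg\varphi^i_{\gamma\delta}\le|\gamma|-|\delta| .
\end{equation}
Let $\gamma=w$. By \eqref{comm}, a factorization $w=w'x_iw''$ contributes the difference of two diagrams, of types $(x_iw''w',\emptyset)$ and $(w''w'x_i,\emptyset)$. Hence the part of $\varphi^i_{w\emptyset}$ of degree $|w|$ is $\xi_w(x_i)$.

Define $\Phi(x_i)$ to be the triangular matrix with $x_i$ on the diagonal and with the entries $\varphi^i_{\gamma\delta}$ off it, and extend $\Phi$ multiplicatively. Then (i) follows from \eqref{gen}, and (ii) is clear. The $(w,\emptyset)$ entry of $\Phi(x_{i_1})\cdots\Phi(x_{i_k})$ is a sum over chains from $w$ to $\emptyset$. A chain with $q$ off-diagonal steps contributes degree at most $k-q+|w|$. The top degree therefore comes from the chains with $q=1$, and these give $\xi_w(x_{i_1}\cdots x_{i_k})$. This proves (iii).
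\end{proof}

Let $\Phi^0:\FF\to\Mat_{\Lambda_r}(\FF)$ be the specialization of $\Phi$ at $t=0$.

\subsection{Annihilators}
Let $Z$ be a weight space of $V\otimes M$, where the $M_i$ are highest weight modules. It is a finite-dimensional $\FF$-module through $x_i\mapsto A_i$.

\begin{prop}\label{ann}
Every $\Phi^0_{\gamma\delta}$ preserves the ideal $\Ann Z\subset\FF$.
\end{prop}

\begin{proof}
The idea is to enlarge $V$ so that the $\tau_\delta$ become linearly independent, without changing the action of the $A_i$.

Let $W=\C^{N|0}$ with $N\ge r$. Put $V^+:=V\oplus W$ and $\G^+:=\gl(V^+)$, and mark all objects attached to $\G^+$ with a $+$. Let $\mf q\subset\G^+$ be the stabilizer of $V$. Its Levi subalgebra is $\mf l=\G\oplus\gl(W)$, and its nilradical $\mf u$ kills $V$. Set
\[
M_i^+:=\Ind_{\mf q}^{\G^+}\big(M_i\boxtimes U(\gl(W))\big),\qquad \mc W:=U(\gl(W))^{\otimes s},
\]
with the left regular action on $U(\gl(W))$. The subspace $T:=M\otimes\mc W$ of $\bigotimes_iM_i^+$ is killed by $\mf u$ in each factor. Since $\mf u$ and $\gl(W)$ kill $V$, the operator $A_i^+$ acts on $V\otimes T$ as $A_i\otimes1$.

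The element $\tau_\delta^+$ is $\G^+$-invariant. It therefore acts on $T$ through its Harish-Chandra projection
\[
h_\delta\in U(\mf l)^{\otimes s}=\mc U\otimes\mc W .
\]
This element commutes with the diagonal action of $\G$, so it preserves $Z\otimes\mc W$. Its PBW degree is at most $|\delta|$. Its symbol in that degree is the restriction of the symbol of $\tau^+_\delta$ to block diagonal matrices $X_i\oplus Y_i$, namely
\[
\prod_{w\in\delta}\big(\str w(X)+\tr w(Y)\big).
\]
Consequently $h_\delta$ has degree at most $|\delta|$ in the factor $\mc W$, and its symbol in that factor is $1\otimes\pi_\delta$, where $\pi_\delta:=\prod_{w\in\delta}\tr w(Y)$. For $N\ge r$ the polynomials $\pi_\delta$, $\delta\in\Lambda_r$, are linearly independent, because there are no trace relations of degree at most $N$ among generic $N\times N$ matrices \cite{P}.

Let $f\in\Ann Z$. Then $f(A^+)$ kills $Z\otimes\mc W$. Apply Lemma~\ref{straight}(i) to $V^+$. Since the regular representation of $\mc W$ is faithful, we get
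\[
\sum_\delta\big(\Phi_{\gamma\delta}(f)|_Z\otimes1\big)\,h_\delta=0\quad\text{in }\End(Z)\otimes\mc W,\qquad\text{for } t=\sdim V+N .
\]
Suppose that some coefficient $\Phi_{\gamma\delta}(f)|_Z$ is nonzero, and let $e$ be the largest $|\delta|$ for which this happens. Taking symbols of degree $e$ in $\mc W$ gives $\sum_{|\delta|=e}\Phi_{\gamma\delta}(f)|_Z\otimes\pi_\delta=0$, a contradiction.

So $\Phi_{\gamma\delta}(f)|_Z$ vanishes at $t=\sdim V+N$ for all $N\geq r$. It is a polynomial in $t$, and hence it vanishes at $t=0$.
\end{proof}

The module $Z$ need not be semisimple. To reach its composition factors we adapt the classical proof that derivations preserve the radical in characteristic zero.

\begin{prop}\label{simple}
If $X$ is an irreducible subquotient of the $\FF$-module $Z$, then every $\Phi^0_{\gamma\delta}$ preserves $\Ann X$.
\end{prop}

\begin{proof}
By Proposition~\ref{ann}, $\Phi^0$ induces a homomorphism $E\to\Mat_{\Lambda_r}(E)$, where $E:=\FF/\Ann Z$ is finite-dimensional. Let $D=\Phi^0_{\gamma\delta}$ with $|\gamma|>|\delta|$. Call an entry $\Phi^0_{\alpha\beta}$ \emph{shorter} if $|\alpha|-|\beta|<|\gamma|-|\delta|$. By Lemma~\ref{straight}(ii), for $y_1,\ldots,y_k\in E$,
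\begin{equation}\label{Leib}
D(y_1\cdots y_k)=\sum_jy_1\cdots D(y_j)\cdots y_k+\sum D_1(y_1)\cdots D_k(y_k),
\end{equation}
where in the second sum all the $D_j$ are shorter entries, possibly the identity. We argue by induction on $|\gamma|-|\delta|$.

Let $J$ be the Jacobson radical of $E$, and suppose that the shorter entries preserve $J$. For $y\in J$ and $y'\in E$, \eqref{Leib} gives $D(yy')\equiv D(y)y'$ and $D(y'y)\equiv y'D(y)$ modulo $J$. So $D(J)+J$ is an ideal.

Choose $k$ with $J^k=0$, take $y_1,\ldots,y_k\in J$, and expand $D^k(y_1\cdots y_k)$ by applying \eqref{Leib} $k$ times. A term lies in $J$ unless every $y_j$ has been acted on by $D$. Each application of \eqref{Leib} applies $D$ to at most one factor, and then leaves the other factors unchanged. Hence
\[
0=D^k(y_1\cdots y_k)\equiv k!\,D(y_1)\cdots D(y_k)\pmod J .
\]
The ideal $(D(J)+J)/J$ of the semisimple algebra $E/J$ is thus nilpotent. Therefore $D(J)\subset J$.

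The image $\mf m$ of $\Ann X$ in $E$ is a maximal ideal, so $\mf m=\mf m^2+J$. If the shorter entries preserve $\mf m$, then \eqref{Leib} gives $D(\mf m^2)\subset\mf m$. Together with $D(J)\subset J$, this gives $D(\mf m)\subset\mf m$.
\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem~\ref{main}, {\rm (iv)}$\Rightarrow${\rm (i)}]
Let $R$ be an irreducible tuple of rank $\ell$, with arbitrary exponents, which occurs at $3\ell^2$ levels. Let $I:=\{f\in\FF\mid f(R)=0\}$. By Burnside's theorem, $\FF/I=\Mat_\ell(\C)$.

The span of the words of length at most $k$ in the $R_i$ grows strictly with $k$ until it is everything. So the words of length less than $\ell^2$ span $\FF/I$. It follows that the ideal $I$ is generated by the set $I_0$ of its elements of degree at most $\ell^2$. Take $r=2\ell^2-1$.

\smallskip
\emph{Step 1. For every cyclic word $w$ with $|w|\le r$, the derivation $\xi_w$ preserves $I$.}
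Write $\Phi^0_{w\emptyset}=\sum_{j\ge0}D^{(j)}$, where $D^{(j)}$ is homogeneous of degree $|w|-1-j$. By Lemma~\ref{straight}(iii) this is possible, and $D^{(0)}=\xi_w$. Let $\theta_\kappa$ be the automorphism $x_i\mapsto\kappa x_i$ of $\FF$. The annihilator of $\kappa R$ is $\theta_\kappa^{-1}(I)$. If $R$ occurs at level $\kappa$, then Proposition~\ref{simple} shows that $I$ is preserved by
\[
\kappa^{1-|w|}\,\theta_\kappa\,\Phi^0_{w\emptyset}\,\theta_\kappa^{-1}=\sum_{j\geq0}\kappa^{-j}D^{(j)} .
\]
Let $f\in I_0$. Then $D^{(j)}(f)=0$ for $j>\ell^2+r-1=3\ell^2-2$. So $\sum_j\kappa^{-j}D^{(j)}(f)(R)$ is a polynomial in $\kappa^{-1}$ of degree at most $3\ell^2-2$ with $3\ell^2$ zeros. It vanishes identically, and its constant term gives $\xi_w(f)\in I$. Since $\xi_w$ is a derivation and $I_0$ generates $I$, the claim follows.

Thus $\xi_w$ induces a derivation of $\Mat_\ell(\C)$, which must be inner. There is a matrix $b_w$ with
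\begin{equation}\label{inner}
[R_i,(\partial_iw)(R)]=[R_i,b_w],\qquad i=1,\ldots,s.
\end{equation}

\emph{Step 2. Deformations of $R$ with fixed local data are trivial.}
Let $\mc T$ be the space of tuples $\dot R=(\dot R_i)$ with $\dot R_i=[R_i,y_i]$ for some matrices $y_i$, and with $\sum_i\dot R_i=0$. An element $\dot R\in\mc T$ defines a linear map $\eta:\FF\to\Mat_\ell(\C)$ by $f(R+\epsilon\dot R)=f(R)+\epsilon\eta(f)$, where $\epsilon^2=0$. For every nonempty word $w$ of length at most $r$, \eqref{inner} gives
\[
\tr\eta(w)=\sum_i\tr\big((\partial_iw)(R)\,[R_i,y_i]\big)=\sum_i\tr\big([b_w,R_i]\,y_i\big)=\tr\Big(b_w\sum_i\dot R_i\Big)=0 .
\]
Let $f\in I_0$, and let $g$ be a word of length less than $\ell^2$. Then $\deg fg\le r$, so $\tr(\eta(f)g(R))=\tr\eta(fg)=0$. These matrices $g(R)$ span $\Mat_\ell(\C)$, and hence $\eta(f)=0$. By the Leibniz rule, $\eta$ vanishes on $I$ and induces a derivation of $\Mat_\ell(\C)$. So $\dot R_i=[R_i,y]$ for a single matrix $y$.

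\smallskip
\emph{Step 3. The dimension count.}
By Step 2, $\mc T$ consists of the tuples $([R_i,y])$ with $[R_\infty,y]=0$. By Schur's lemma,
\[
\dim\mc T=\ell^2-\dim\mc O(R_\infty)-1 .
\]
On the other hand, $\mc T$ is the kernel of the sum map $\bigoplus_i[R_i,\gl(\ell)]\to\mf{sl}(\ell)$. This map is onto, since a matrix orthogonal to its image under the trace form commutes with all the $R_i$ and is scalar. Hence
\[
\dim\mc T=\sum_{i=1}^s\dim\mc O(R_i)-(\ell^2-1).
\]
Comparing the two formulas gives \eqref{rigid}.
\end{proof}

\begin{rem}\label{example}
Let $\G=\gl(2)$, $s=4$, $M_i=V$ and $\mu=(3,2)$. Then $S_\mu$ is the five-dimensional Specht module of shape $(3,2)$ for the symmetric group on $\{0,\ldots,4\}$, and $A_i$ is the transposition $(0\,i)$. These transpositions generate the group, so the tuple is irreducible. Each $A_i$, and also the Jucys-Murphy element $\sum_iA_i$, is diagonalizable with multiplicities $3$ and $2$. The left side of \eqref{rigid} is $60$ and the right side is $48$. Thus, for each $\kappa_0$, the system with residues $A_i/\kappa_0$ is a KZ equation which is not rigid. By Theorem~\ref{main}, it occurs at only finitely many levels, even when all $\gl(m|n)$ and all highest weights are allowed.
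\end{rem}

\end{document}
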